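\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Df}[Lem]{Definition}

\title{Which closed manifolds carry $N$-expansive homeomorphisms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed surfaces, and the isotopy classes on them, that carry $N$-expansive homeomorphisms. Such a homeomorphism is either expansive, or its Nielsen--Thurston decomposition has attracting and repelling pseudo-Anosov components in a certain arrangement, and every such arrangement occurs. No assumption is made on $N$ or on the nonwandering set. In dimension at least four there is no obstruction: every diffeomorphism of every closed manifold is a uniform limit of $N$-expansive diffeomorphisms.
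\end{abstract}

\section{Introduction}

A basic problem about expansive systems is to find the manifolds on which they live. For surfaces it was solved by Hiraide \cite{Hi} and Lewowicz \cite{Le}: an expansive homeomorphism is conjugate to an Anosov automorphism of the torus or to a pseudo-Anosov map, and there is none on the sphere, the projective plane or the Klein bottle.

Morales \cite{Mo} introduced the weaker notion of $N$-expansiveness. Artigue, Pacifico and Vieitez \cite{APV} proved that a $2$-expansive surface homeomorphism without wandering points is expansive. Following \cite{FR}, they also gave a non-expansive example in genus two. Further examples appear in \cite{Ar1,SDV}. The local theory of stable sets was developed in \cite{Ar2}, and a classification under an additional product structure hypothesis is given in \cite{ACOS}.

Here we solve the existence problem for $N$-expansive homeomorphisms on surfaces, isotopy class by isotopy class, and on smooth manifolds of dimension at least four. We first fix the terminology. For a homeomorphism $f$ of a compact metric space put
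\[
\Gamma_\epsilon(x)=\{y: d(f^nx,f^ny)\le\epsilon \text{ for all } n\in\Z\}.
\]
We call $f$ \emph{$N$-expansive}, \emph{countably expansive}, \emph{cw-expansive} or \emph{entropy-expansive} if, for some $\epsilon>0$, every $\Gamma_\epsilon(x)$ has at most $N$ points, is countable, is totally disconnected or has zero entropy, respectively. Expansive means $1$-expansive. When $N$ is not specified it is allowed to depend on $f$.

\begin{Df}
A \emph{horseshoe} is a compact set, invariant under some $f^m$, on which $f^m$ has the full $2$-shift as a factor. We say that $f$ is \emph{tame} if it is cw-expansive and, for some $\epsilon>0$, no $\Gamma_\epsilon(x)$ contains a horseshoe.
\end{Df}

Countably expansive homeomorphisms are tame. So are those which are both cw-expansive and entropy-expansive.

We regard the pseudo-Anosov components of an isotopy class as pairwise disjoint compact subsurfaces, so that adjacent ones are separated by annuli.

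\begin{Df}
An isotopy class of a closed surface $M$ is \emph{polarized} if there are disjoint, nonempty, invariant unions $\cA$ and $\cR$ of its pseudo-Anosov components such that every component of $M\setminus\cA$ meets $\cR$ and every component of $M\setminus\cR$ meets $\cA$.
\end{Df}

\begin{maintheorem}\label{A}
A tame homeomorphism of a closed connected surface is expansive or has a polarized isotopy class.
\end{maintheorem}

\begin{maintheorem}\label{B}
Every polarized class contains an $N$-expansive homeomorphism that is not expansive.
\end{maintheorem}

Together with the theorem of Hiraide and Lewowicz, these give the following.

\begin{Cor}\label{list}
Let $M$ be a closed connected surface.
\begin{enumerate}
\item An isotopy class contains an $N$-expansive homeomorphism if and only if it is Anosov, pseudo-Anosov or polarized.
\item $M$ carries an $N$-expansive homeomorphism if and only if it is not the sphere or a nonorientable surface of genus $1$, $2$ or $3$.
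\item $M$ carries one that is not expansive if and only if it is orientable of genus at least $2$ or nonorientable of genus at least $5$. In particular, every $N$-expansive homeomorphism of the torus is conjugate to an Anosov automorphism.
\end{enumerate}
The same statements hold with ``countably expansive'' or ``tame'' in place of ``$N$-expansive''.
\end{Cor}

All these restrictions disappear from dimension four on.

\begin{maintheorem}\label{C}
Let $M$ be a closed smooth manifold of dimension $n\ge4$, and let $2\le u\le n-2$. Every diffeomorphism of $M$ is a uniform limit of $N$-expansive $C^\infty$ diffeomorphisms isotopic to it. These can be chosen Axiom A without cycles, with all unstable manifolds of dimension $u$.
\end{maintheorem}

Thus $S^n$ carries an $N$-expansive homeomorphism for every $n\ge4$, and $S^2$ does not. We leave dimension three open, and we do not estimate $N$ in Theorems \ref{B} and \ref{C}.

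Section \ref{s2} recalls the local leaf spaces of a cw-expansive map. In Section \ref{s3} we show that folding in these spaces cannot go on forever, and obtain invariant laminations by lines that bound no small bi-asymptotic sector. Section \ref{s4} proves that $f$ is expansive as soon as a stable and an unstable lamination meet outside a small exceptional set. In Section \ref{s5} we rule out sectors of every size in the universal cover, and Theorem \ref{A} follows in Section \ref{s6}. Section \ref{s7} gives a criterion for $N$-expansiveness, which is applied to Theorems \ref{B} and \ref{C} in Sections \ref{s8} and \ref{s9}.

\section{Stable sets and their leaf spaces}\label{s2}

In Sections \ref{s2}--\ref{s6}, $f$ is a tame homeomorphism of a closed connected surface $M$ of constant curvature, and $\epsilon$ is small enough for both conditions in the definition of tameness. A continuum $C$ is \emph{stable} if $\diam f^nC\to0$ as $n\to\infty$, and \emph{unstable} if it is stable for $f^{-1}$. Every statement has a counterpart for $f^{-1}$, which we use freely. We write $\tM$ for the universal cover and $F$ for a lift of $f$.

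The following facts are in \cite{Ka,Ka2,RH}.

\begin{Prop}\label{kato}
There are arbitrarily small $r>0$ with these properties.
\begin{enumerate}
\item If a continuum $C$ and its image $f^nC$ have diameter at most $2r$, then $\diam f^kC\le\epsilon$ for $0\le k\le n$.
\item The continua whose forward iterates all have diameter at most $\epsilon$ are stable, and they shrink uniformly.
\item Every point lies in a stable continuum of diameter greater than $2r$.
\end{enumerate}
\end{Prop}

Fix such an $r$. We record some immediate consequences.
\begin{itemize}
\item Stable continua of diameter at most $2r$ shrink uniformly and form a closed family.
\item A continuum of diameter at most $2r$ that is not stable has all its large iterates of diameter greater than $2r$. This is uniform for unstable continua with diameter bounded below.
\item If the continua $Y_k$ and $f^{n_k}Y_k$ have diameter at most $2r$ and $n_k\to\infty$, then every limit of $f^{n_k}Y_k$ is unstable.
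\item A continuum that is both stable and unstable is a point.
\end{itemize}

By the last item and (3) for $f^{-1}$, a stable continuum has empty interior. A small stable continuum cannot enclose a region either, because the closure of that region would be stable. Hence all stable continua are cellular. By Janiszewski's theorem, two plane continua with disconnected intersection have a separating union. So \emph{the intersection of two stable continua is connected}.

A \emph{disc} will mean a closed metric ball of radius less than $r$. The \emph{plaques} of a disc $D$ are the maximal stable continua in $D$. They form an upper semicontinuous decomposition, and each meets $\partial D$ by (3). Let $\pi\colon D\to T_D$ be the quotient map and $S_t=\pi^{-1}(t)$. The next lemma is due to Artigue \cite{Ar2}.

\begin{Lem}
$T_D$ is a dendrite.
\end{Lem}
\begin{proof}
Regard $D$ as a subset of a sphere. By Moore's theorem, collapsing the plaques gives a sphere again. In it, $T_D$ is a Peano continuum with connected complement. It has empty interior, since every plaque meets $\partial D$. Thus it contains no simple closed curve.
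\end{proof}

We use three elementary properties of a dendrite with a metric, valid for each $\kappa>0$ (see \cite[Chapter X]{Na} for background). A disjoint family of subcontinua of diameter at least $\kappa$ is finite. There are finitely many arcs such that every subcontinuum of diameter at least $\kappa$ contains one of them. Only finitely many points have three complementary components of diameter at least $\kappa$.

Choose finitely many discs of radius $r/2$, called the \emph{fixed discs}, whose concentric closed balls of radius $r/4$, the \emph{cores}, cover $M$. Put $\rho=r/20$. By compactness there is $\kappa>0$ such that an unstable continuum of diameter at least $\rho$ in a fixed disc has projection of diameter greater than $\kappa$. We take $\kappa$ to work for $f^{-1}$ too. For each fixed disc choose a finite family of arcs in $T_D$ as above, and call them the \emph{standard arcs}. We say that $X\subset D$ \emph{covers} $J\subset T_D$ if $\pi(X)\supset J$.

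\section{Lines without small bi-asymptotic sectors}\label{s3}

\subsection{Legal arcs}

For an arc $I\subset T_D$ let $\widehat I=\pi^{-1}(I)$. This is a continuum, and it is not stable. If $n\ge0$ and $f^n\widehat I$ lies in a disc $D'$, then $f^n$ induces a continuous map $g\colon I\to T_{D'}$, defined by $f^nS_t\subset S_{g(t)}$. It is not constant on any subarc.

We write $J\to J'$ if $g(I)\supset J'$ for such a map defined on a subarc $I\subset J$. In that case every plaque over $J'$ contains the image of a plaque over $I$. We say that $J$ \emph{leads to} $J'$ if they are joined by finitely many arrows.

Every arc $J$ has an arrow to a standard arc, with $n$ as large as we wish. Indeed, for large $n$ the set $f^n\widehat J$ has diameter greater than $2r$, while the images of the plaques are tiny. So some $f^n\widehat I$ has diameter between $\rho$ and $2\rho$. It lies in a fixed disc and is close to an unstable continuum. Therefore it covers a standard arc.

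\begin{Df}
An arc $J$ is \emph{legal} if all the induced maps $g$, on all subarcs of $J$, are injective.
\end{Df}

The word is borrowed from train track theory \cite{BH}. The next proof is the only place where we use the absence of small horseshoes. Its model is the pseudo-Anosov map of the sphere with one-prong singularities, which is not countably expansive \cite{ACCV}.

\begin{Lem}\label{legal}
Every arc leads to a legal standard arc.
\end{Lem}
\begin{proof}
Suppose $g(a)=g(b)$ with $a<b$, and choose $c\in(a,b)$ with $g(c)\ne g(a)$. Both $g[a,c]$ and $g[c,b]$ contain the arc from $g(a)$ to $g(c)$. Hence there are disjoint subarcs $I^0,I^1$ of the domain of $g$ whose images contain a common arc $J'$. We call the resulting arrow to $J'$ \emph{double}.

Assume that all the standard arcs to which $J$ leads are illegal. From each of them take a double arrow, followed by an arrow with $n\ge1$ to a standard arc. By finiteness we obtain a cycle of arrows beginning with a double one. Let $I_j$ be the domains of its arrows and $m\ge1$ its total time.

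Let $H$ be the compact set of points whose full orbit follows this cycle periodically. By this we mean that it lies in $\widehat I_j$ whenever the $j$-th arrow begins, and in $\widehat{I^0}\cup\widehat{I^1}$ at all multiples of $m$. Choosing plaques backwards along the arrows, we realize any finite sequence of visits to the disjoint sets $\widehat{I^0}$ and $\widehat{I^1}$. By compactness $H$ is a horseshoe. Proposition \ref{kato}(1), applied to each $\widehat I_j$, shows that any two orbits in $H$ stay $\epsilon$-close. This contradicts tameness.
\end{proof}

\subsection{Lines}

\begin{Df}
A \emph{$u$-line} is a locally injective curve $L\colon\R\to M$ such that
\begin{enumerate}
\item its compact subarcs are unstable;
\item no tail of $L$ is contained in a disc;
\item for every $n\in\Z$, a subarc of $f^nL$ contained in a disc meets each plaque at most once.
\end{enumerate}
An \emph{$s$-line} is a $u$-line of $f^{-1}$. A \emph{step} is a subarc of diameter $\rho$.
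\end{Df}

Condition (3) excludes the small bi-asymptotic sectors of \cite{APV} along $L$. A line is injective, since there are no unstable simple closed curves. Under (1) and (3), a tail contained in a disc cannot have infinitely many disjoint subarcs with diameter bounded below, since their projections would be disjoint arcs with diameter bounded below. So (2) says that every tail contains infinitely many disjoint steps, and iterates of lines are lines.

\begin{Lem}\label{compact}
Let $X_k$ be subarcs of $u$-lines, or sets $f^{n_k}\widehat I_k$ with $I_k$ legal and $n_k\to\infty$. Suppose that they lie in a disc $D$. After passing to a subsequence and reparametrizing, they converge uniformly to a point, or to an unstable arc that meets each plaque at most once.

Consequently, pointed arcs of $u$-lines with more and more steps on both sides of the base point subconverge to a $u$-line.
\end{Lem}
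\begin{proof}
In the second case we regard $X_k$ as a path whose points are the sets $f^{n_k}S_t$. In both cases the projection is an injective path in the dendrite $T_D$. If the endpoints converge, these paths converge uniformly, after reparametrization, to the arc $\beta$ joining the limits.

Fix a parameter $t$. Any limit of pieces of $X_k$ over intervals shrinking to $t$ is an unstable continuum contained in $S_{\beta(t)}$, hence a point. So the $X_k$ are asymptotically equicontinuous, and they subconverge to a continuous lift of $\beta$. This lift is unstable by Section \ref{s2}.

For the last assertion, cut the arcs into consecutive steps and apply this to pairs of adjacent steps. Condition (3) for the limit follows by applying it to the iterates, in a slightly larger disc.
\end{proof}

\begin{Df}
A \emph{$u$-lamination} is a minimal compact set containing a $u$-line.
\end{Df}

By Lemma \ref{compact}, the closure of any tail of a line contains a lamination. Each point of a lamination $\Lambda$ lies on a line contained in $\Lambda$, and every tail of such a line is dense in $\Lambda$. We do not claim that distinct lines are disjoint.

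For a fixed disc $D$, call $t\in T_D$ a \emph{fork} if $T_D\setminus\{t\}$ has at least three components of diameter at least $\kappa/2$. There are finitely many forks.

\begin{Prop}\label{shadow}
The $u$-laminations form a nonempty finite family, permuted by $f$. There is a finite invariant set $\cP^u$ of $u$-lines, each contained in a lamination and marked by a periodic point, with the following property.

Given $\eta>0$ and $q$, there is $n_0$ such that, for every $n\ge n_0$ and every unstable continuum $C\subset\tM$ of diameter at least $\rho$, the $\eta$-neighborhood of $F^nC$ contains a lift of an arc of a line of $\cP^u$ with $q$ steps on each side of the marked point.
\end{Prop}
\begin{proof}
For each legal standard arc $J$ choose an arrow, with $n\ge1$, whose induced map sends a subarc of the interior of $J$ homeomorphically onto a standard arc $\sigma(J)$. Then $\sigma(J)$ is legal, since a fold in it would pull back to $J$. By Lemma \ref{legal}, every arc leads to a $\sigma$-periodic arc.

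Let $J$ be $\sigma$-periodic. There are $m\ge1$ and a homeomorphism $g\colon I\to J$, with $I$ interior to $J$, such that $f^mS_t\subset S_{g(t)}$. For $t\in J$ the sets $f^{km}S_{g^{-k}(t)}$ are nested, and they shrink uniformly to a point $\ell(t)\in S_t$. The map $\ell$ is continuous and injective, and $f^{-m}\ell=\ell g^{-1}$. So $\ell(J)$ is an unstable arc, and its images under $f^{-km}$ shrink to a periodic point. The curve $L_J=\bigcup_k f^{km}\ell(J)$ is a line: condition (3) follows from Lemma \ref{compact}, and (2) from the growth of unstable arcs.

Let $\cP_0$ consist of these lines and their iterates. A continuum $C$ as in the statement covers a standard arc, which leads in bounded time $n$ to some $\sigma$-periodic $J$. Every plaque over $J$ then meets the $n$-th image of $C$. Arrows are defined by small connected sets, so this also holds in $\tM$ for one lift of $\widehat J$. Since plaques shrink uniformly, the stated property holds with $\cP_0$ in place of $\cP^u$.

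Applying it to steps of $f^{-n}L$, we see that the closure of any line $L$ contains a line of $\cP_0$. Hence every lamination is the closure of a line of $\cP_0$, and there are finitely many. Let $\cP^u$ consist of the lines of $\cP_0$ that lie in a lamination.

It remains to show that each $\sigma$-periodic $J$ leads to one whose line is in $\cP^u$. Take a lamination $\Lambda\subset\overline{L_J}$ and a line $L'\subset\Lambda$. Choose $x\in L'$ in a core, with $\pi(x)$ not a fork. Subarcs of $L_J$ converge to a line through $x$. That line and $L'$ project into the same two components of $T_D\setminus\{\pi(x)\}$, so their projections overlap. Hence some arc $J'$ is covered both by a subarc of $L'$ and by a subarc of $L_J$, in the interior of $D$. The latter subarc can be written $f^{km}\ell(I')$ with $k$ arbitrarily large, which gives $J\to J'$. Finally, $J'$ leads to a $\sigma$-periodic arc. Its line is approximated by iterates of an arc of $L'$, so it lies in one of the finitely many iterates of $\Lambda$.
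\end{proof}

We define $s$-laminations and $\cP^s$ using $f^{-1}$.

\section{Local product structure}\label{s4}

The \emph{crosscut} of a line through an interior point $x$ of a disc is the subarc obtained by following it from $x$, in both directions, until it first meets the boundary.

\begin{Lem}\label{sides}
On each side of the crosscut of a $u$-line through $x$ there is a stable continuum that joins $x$ to the boundary of the disc and meets the crosscut only at $x$.
\end{Lem}
\begin{proof}
The ends of the crosscut project to different components of $T_D\setminus\{\pi(x)\}$. So the plaque $S$ of $x$ meets both boundary arcs between them. Since $S$ meets the crosscut only at $x$, its part in each closed side is connected.
\end{proof}

Let $Z$ be the set of points lying in the core of a fixed disc and projecting to a fork in both leaf spaces of that disc, the one for $f$ and the one for $f^{-1}$. It is compact. It is contained in a finite union of intersections of a stable with an unstable continuum, so it is totally disconnected. Moreover, \emph{the far tails of a line avoid $Z$}. Indeed, the intersection of a $u$-line with an unstable plaque is connected and contains no tail.

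\begin{Lem}\label{cross}
A $u$-line and an $s$-line through a point $x\notin Z$ cross at $x$.
\end{Lem}
\begin{proof}
Let $L$ and $K$ be their crosscuts in a fixed disc whose core contains $x$. They meet only at $x$. Suppose that they do not cross. By Lemma \ref{sides} there is an unstable continuum $H$ from $x$ to the boundary, on the side of $K$ that does not contain $L$.

The two halves of $L$ project into two components of $T_D\setminus\{\pi(x)\}$ of diameter at least $\kappa$. The projection of $H$ meets a component of diameter at least $\kappa/2$. The preimage of this component is connected and disjoint from $K$, so it is a third one. Thus $\pi(x)$ is a fork. The same argument applies to $f^{-1}$, and $x\in Z$.
\end{proof}

\begin{Prop}\label{meet}
If a $u$-lamination $A$ and an $s$-lamination $R$ meet outside $Z$, then $f$ is expansive.
\end{Prop}
\begin{proof}
Let $x\in(A\cap R)\setminus Z$, let $L\subset A$ be a $u$-line through $x$, and let $f^m$ preserve $A$ and $R$. Take any arc $K'$ of an $s$-line in $R$. The arcs $f^{-km}K'$ have more and more steps, so by minimality a subsequence of them, suitably pointed, converges to an $s$-line through $x$. This line crosses $L$. Therefore some $f^{-km}K'$ meets $A$, and so does $K'$. This proves $R\subset A$, and by symmetry $A=R$.

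We claim that any $x\in A\setminus Z$ is interior to $A$. Take a $u$-line $L$ and an $s$-line $K$ through $x$, both in $A$. For $y\in K$ and $z\in L$ near $x$, take a $u$-line $L_y\subset A$ through $y$ and an $s$-line $K_z\subset A$ through $z$. By Lemmas \ref{compact} and \ref{cross}, the crosscuts of $L_y$ and $K_z$ meet near $x$. Their intersection is the only point of the crosscut of $L_y$ in the plaque of $z$. So it does not depend on the choice of $K_z$, nor, by symmetry, on that of $L_y$. It depends continuously on $(y,z)$ by Lemma \ref{compact}, and it determines $y$ and $z$ through its two plaques. Invariance of domain proves the claim.

Since $M\setminus Z$ is connected and dense, $A=M$. Suppose that a stable continuum $S$ and an unstable continuum $U$, both interior to a disc, have two common points. Their intersection is disconnected, so they enclose a region. Choose a point of this region outside the unstable plaque containing $U$. A $u$-line through it leaves the region in both directions without meeting $U$. It therefore meets $S$ twice, which is impossible.

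Thus small stable and unstable continua meet at most once. This is cw1-expansiveness, and a cw1-expansive homeomorphism of a closed surface is expansive by \cite[Theorem 6.8.5]{Ar2}.
\end{proof}

\section{Bi-asymptotic sectors in the universal cover}\label{s5}

From now until the end of Section \ref{s6} we assume that \emph{$f$ is not expansive}. Thus $u$-laminations and $s$-laminations meet only in $Z$. Lines and continua are taken in $\tM$.

\begin{Lem}\label{sector}
Let $B\subset\tM$ be a closed topological disc whose stable subcontinua shrink uniformly. Then no stable continuum in $B$ meets twice an arc of a $u$-line contained in $B$.
\end{Lem}
\begin{proof}
Consider the pairs of parameters $a<b$ of the arc such that $L(a)$ and $L(b)$ lie on a stable continuum in $B$. A fixed iterate makes all these continua small, so condition (3) bounds $b-a$ from below. The set of pairs is closed, by uniform shrinking. If it is nonempty, take a pair with $b-a$ least, and a corresponding continuum $S$.

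The set $L[a,b]\cup S$ encloses a region $\Omega\subset B$. Since $S$ is cellular, $\Omega$ contains one side of $L$ near some $x\in L(a,b)$. Apply Lemma \ref{sides} at $F^nx$ and pull back. We get a stable continuum $E\ni x$ with $\diam F^nE\ge r/2$, which near $x$ lies in $\Omega\cup\{x\}$. For large $n$ it cannot be contained in $B$. So the component of $x$ in $E\cap\overline\Omega$ contains a second point of $\partial\Omega$. This component, or its union with $S$, joins $x$ to another point of $L[a,b]$. This contradicts the choice of the pair.
\end{proof}

\begin{Lem}\label{cell}
No nonseparating proper subcontinuum $X$ of $\tM$ that is invariant under a lift $G$ of a positive power of $f$ contains a line.
\end{Lem}
\begin{proof}
Suppose that $X$ does. By Proposition \ref{shadow} it contains lifts of lines of $\cP^u\cup\cP^s$. There are finitely many, since $X$ contains finitely many lifts of the marked points. Replacing $G$ by a power, we may assume that it preserves each. Fill in the closure of each of these lines by adding its complementary components contained in $X$. Among the resulting invariant cellular continua take a minimal one, $Y$. Say that it comes from a $u$-line $L$.

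We claim that $Y$ contains a nondegenerate stable continuum. If not, $Y$ has a closed disc neighborhood $B$ in which all stable continua have diameter at most $2r$, and hence shrink uniformly. As $L$ is bounded, two disjoint steps cover the same lift of a standard arc. So a stable continuum $S$ meets $L$ twice. For large $k$ we have $G^kS\subset B$, contradicting Lemma \ref{sector}.

By the claim and Proposition \ref{shadow}, $Y$ contains a lift $K$ of a line of $\cP^s$. By minimality, filling in $\overline K$ also gives $Y$. Hence $\partial Y\subset\overline L\cap\overline K$. But $\partial Y$ is a nondegenerate continuum, so it cannot project into $Z$.
\end{proof}

\begin{Prop}\label{global}
$\tM$ is a plane, and a $u$-line meets each stable continuum in $\tM$ at most once. The number of pairwise disjoint steps of a line that meet a ball of radius one is uniformly bounded.
\end{Prop}
\begin{proof}
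Suppose that $\tM$ is a sphere, and take lifts $L$ and $K$ of lines of $\cP^u$ and $\cP^s$. A tail of $K$ avoids $\overline L$. The component of $\tM\setminus\overline L$ containing it is invariant under a power of $F$. Its complement contradicts Lemma \ref{cell}. So $\tM$ is a plane. By the same lemma, applied to filled closures, all lifts of lines of $\cP^s$ are unbounded.

Proposition \ref{shadow} for $f^{-1}$ now shows that $\diam F^{-n}C\to\infty$, uniformly over stable continua $C$ of diameter at least $\rho$. It follows that the stable continua in any bounded set shrink uniformly. Lemma \ref{sector} therefore applies to every $B$.

Finally, each step covers a lift of a standard arc, and two disjoint steps cannot cover the same lift.
\end{proof}

In particular lines are properly embedded. Also, a fixed iterate of any step contains two disjoint steps. So \emph{the number of disjoint steps in the $n$-th image of a step grows exponentially}.

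\begin{Lem}\label{flat}
$\chi(M)<0$.
\end{Lem}
\begin{proof}
Otherwise $\tM$ is Euclidean, and $F$ is at bounded distance from a linear automorphism of the lattice of deck translations. By Proposition \ref{global} and the quadratic growth of area, the images of a step have exponentially growing diameter. So this automorphism is hyperbolic.

Any arc of a $u$-line has small backward iterates. Iterating forward from these, we see that the contracting eigencoordinate has uniformly bounded oscillation on the arc. Thus each tail of a $u$-line is an unbounded curve in a strip parallel to the expanding direction. Likewise an $s$-line is unbounded in a strip parallel to the contracting direction. Given lines of $\cP^u$ and $\cP^s$, every tail of a lift of the first therefore meets some lift of the second. This gives intersections outside $Z$.
\end{proof}

\begin{Lem}\label{quasi}
The lines contained in laminations lift to uniform quasi-geodesics of the hyperbolic plane, when length is measured by counting steps.
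\end{Lem}
\begin{proof}
By the last assertion of Proposition \ref{global}, it suffices to bound the distance from each point of a subarc to the geodesic segment joining its ends. Suppose that there is no bound. Move the farthest points into a compact set by deck transformations and take a limit. We obtain a lift $L$ of a line in a lamination, say a $u$-line, that lies in a closed horoball and touches its boundary. Both ends of $L$ converge to the center $\xi$, and $L$ bounds an open topological disc $H$ in the horoball.

Lines are injective in $M$, so the deck translates of $L$ are disjoint. Hence two translates of $H$ are disjoint or nested.

Suppose that $L\subset gH$ for some deck transformation $g$. A translate $hL$ meeting $gH$ is contained in it. Then $h$ fixes $\xi$, and the horoball of $hL$ is contained in that of $gL$. The stabilizer of $\xi$ is cyclic and moves the horoballs at $\xi$ strictly. So only finitely many translates of $L$ meet a small neighborhood of a point of $L$. This is impossible, because $L$ is proper and its tails project densely into the lamination.

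So $H$ injects into $M$ and has finite area. Take $x_k\in L$ tending to infinity. By Lemma \ref{sides} and Proposition \ref{global}, there are stable continua $E_k\subset H\cup\{x_k\}$ containing $x_k$, of diameter $r/4$. Since the area is finite, the distance from their points to $L$ tends uniformly to zero. Move the $x_k$ into a compact set and take a limit. By Proposition \ref{global}, we get a nondegenerate stable continuum contained in finitely many unstable arcs. By Baire's theorem one of these arcs contains a nondegenerate stable continuum, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s6}

By Lemma \ref{quasi} there is $c$ such that every lifted line of a lamination is within Hausdorff distance $c$ of a geodesic. We say that it \emph{follows} that geodesic.

We use the following facts of Nielsen--Thurston theory \cite{CB,Iv}; the nonorientable case follows by passing to the orientation cover. A geodesic lamination has finitely many minimal sublaminations. If a mapping class preserves a minimal geodesic lamination $\lambda$ that is not a closed curve, then a power of it restricts, on the subsurface $\Sigma$ filled by $\lambda$, to the identity class or to a pseudo-Anosov class. In the second case $\Sigma$ is a pseudo-Anosov component and $\lambda$ is its stable or its unstable lamination.

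\begin{Lem}\label{pa}
Let $L\in\cP^u$. The closure in $M$ of the geodesic followed by $L$ contains the unstable lamination of a pseudo-Anosov component of $f$.
\end{Lem}
\begin{proof}
The lifts of $L$ are disjoint, so this closure is a geodesic lamination. It is invariant under the class of a power of $f$. Take a minimal sublamination $\lambda$, and a power of $f$ preserving both $\lambda$ and $\overline L$. By Lemma \ref{compact}, every lifted leaf of $\lambda$ is followed by a lift of a line in $\overline L$. Let $I$ be a step of such a lift. Under any lift $G$ of our power, $\diam G^kI$ grows exponentially, by Lemma \ref{quasi}.

Suppose that $\lambda$ is closed or that the class is the identity on $\Sigma$. Passing to a further power, choose $G$ to commute with the deck stabilizer of the lifted curve or subsurface. Then $G$ fixes the endpoints of the leaf, and it has bounded displacement on the $c$-neighborhood of the leaf, which contains all $G^kI$. So $\diam G^kI$ grows at most linearly.

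Suppose that $\lambda$ is a stable lamination. Near the lifted subsurface, $G$ can be chosen at bounded distance from a lift of the pseudo-Anosov map, which contracts the leaves of $\lambda$. Since each $G^kI$ lies within $c$ of a leaf, $\diam G^kI$ is bounded. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\cA$ be the union of all the components given by Lemma \ref{pa} as $L$ ranges over $\cP^u$. Define $\cR$ similarly from $\cP^s$. Both are nonempty and invariant. They are disjoint: in a common component, a line following an unstable leaf would meet lines following stable leaves arbitrarily far along its tails, and hence outside $Z$.

Let $W$ be a component of $M\setminus\cA$. By symmetry it suffices to show that $W$ meets $\cR$. Let $\lambda$ be the union of the unstable geodesic laminations of $\cA$. Let $Q\subset\tM$ be a lift of the component of $M\setminus\lambda$ corresponding to $W$. It is convex and has infinite deck stabilizer. For each boundary leaf of $Q$ choose a lifted line $L_i$ of a $u$-lamination following it, equivariantly under this stabilizer. Let $H_i$ be the closed side of $L_i$ facing away from $Q$. These sets form a locally finite family.

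The $H_i$ do not cover $\tM$. Otherwise, by connectedness, a finite chain of intersecting sets $H_i$ would join one of them to a nontrivial translate of it. Two of these sets can meet only if their boundary lines meet. So an unstable continuum would join a point to a nontrivial deck translate of itself. This is impossible, since the backward iterates of the continuum shrink.

Take a nondegenerate stable continuum $C$ outside all the $H_i$. Take a lift $G$ of a power of $f$ whose action at infinity preserves the set of boundary leaves of $Q$. The lines $G^{-k}L_i$ follow these leaves, so every $G^{-k}C$ lies within distance $c$ of $Q$.

By Proposition \ref{shadow} there is a line of $\cP^s$ such that, if $\gamma$ is the geodesic followed by one of its lifts, then an exhausting sequence of segments of $\gamma$ lies within bounded distance of translates of $Q$. A limit of the closures of these translates is a convex set containing $\gamma$. It is either a translate of $\overline Q$ or a lifted leaf of $\lambda$. So the closure of the projection of $\gamma$ lies in the union of $\lambda$ and the projection of $Q$. By Lemma \ref{pa} it contains the stable lamination of a component of $\cR$. That lamination is disjoint from $\lambda$, so the component lies in $W$.
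\end{proof}

\section{$N$-expansiveness}\label{s7}

A \emph{filtration} for $f$ is a sequence of compact domains $\emptyset=M_0\subset\dots\subset M_l=M$ with $f(M_j)\subset\operatorname{int}M_j$. Its \emph{layers} are the sets $M_j\setminus M_{j-1}$. Let $\Lambda$ be the union of their maximal invariant sets. The \emph{index} of a hyperbolic set is the dimension of its unstable bundle.

Artigue \cite{Ar1} obtained $N$-expansive surface diffeomorphisms from tangencies of finite order. We need a version for chains of tangencies in any dimension.

\begin{Prop}\label{generic}
Let $f_0$ be a $C^\infty$ diffeomorphism of a closed $n$-manifold, with a filtration for which $\Lambda$ is hyperbolic of constant index $u$. Then $f_0$ is a $C^\infty$ limit of $N$-expansive diffeomorphisms.
\end{Prop}

The \emph{multiplicity} of a zero of a smooth map $\R^d\to\R^d$ is the dimension of its local algebra. This defines the multiplicity of an intersection of submanifolds of complementary dimensions. We use these facts \cite{AGV,To}.
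\begin{itemize}
\item Near a zero of multiplicity at most $k$, all $C^\infty$-close maps have at most $k$ zeros, each of multiplicity at most $k$.
\item Multiplicities multiply under Cartesian products.
\item Having multiplicity greater than $k$ is an algebraic condition on the $k$-jet, whose codimension tends to infinity with $k$ (Tougeron).
\end{itemize}

\begin{proof}
Consider the Baire space of diffeomorphisms $f$ close to $f_0$ and equal to it on a fixed small closed neighborhood of $\Lambda$. They have the same filtration and the same $\Lambda$. The compact set $P=\bigcup_{j<l}\overline{M_j\setminus f(M_j)}$ is disjoint from that neighborhood. Every orbit outside $\Lambda$ visits $P$, and the number of visits is bounded.

\emph{Step 1. For generic $f$, the stable and unstable manifolds through each $z\notin\Lambda$ meet at $z$ with finite multiplicity.}

Fix $m$ and a small closed ball $E$ near $P$. Consider the points $z\in E$ with $f^{-m}z\in W^u_{\rm loc}(\Lambda)$ and $f^mz\in W^s_{\rm loc}(\Lambda)$, the local manifolds being closed. By compactness, finite multiplicity at all such points is an open condition. It suffices to prove that it is dense.

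Choose a slightly larger coordinate ball that each orbit visits at most once. Replace $f$ by $h_a\circ f$, where $h_a$ is supported in this ball and equals $\mathrm{id}+a$ near $E$, with $a$ a small polynomial map of degree at most $k$. The germs of unstable manifolds arriving at the ball before $h_a$ acts do not depend on $a$. Neither do the germs of stable manifolds leaving it.

The pointed $k$-jets of these germs form sets whose box dimension is bounded independently of $k$. Indeed, local invariant manifolds are bounded in every $C^r$ norm, and in the $C^0$ norm they depend H\"older continuously on their base point in $\Lambda$. By interpolation they do so in each $C^k$ norm, with half the exponent.

Given two such jets, consider the parameters $a$ for which $h_a$ takes the first to a jet meeting the second with multiplicity greater than $k$. Since $a$ moves the first jet submersively, this set has codimension tending to infinity with $k$. It depends smoothly on the pair of jets. For large $k$ the union of these sets over all pairs therefore has measure zero. This proves density.

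\emph{Step 2. Such an $f$ is $N$-expansive.}

Otherwise there are sets $E_k$ with at least $k$ points and $\sup_t\diam f^tE_k\to0$. Choose $x_k\in E_k$. Since $\Lambda$ is isolated and expansive, $x_k\notin\Lambda$. After passing to a subsequence, the visits of its orbit to $P$ form $q$ groups of bounded length, separated by gaps tending to infinity. Choose a time $t_j(k)$ in each group, with $f^{t_j}x_k\to z_j\in P$. For a fixed large $T$, the orbit stays in a small neighborhood of $\Lambda$ at times at least $T$ away from all the $t_j$.

For $y\in E_k$ put $y_j=f^{t_j}y$. These points satisfy three kinds of conditions:
\begin{itemize}
\item $f^{-T}y_1$ is on the local unstable manifold of $f^{t_1-T}x_k$;
\item $f^Ty_q$ is on the local stable manifold of $f^{t_q+T}x_k$;
\item $(f^Ty_j,f^{-T}y_{j+1})$ is in the set $G_{j,k}\subset M\times M$ of endpoints of orbit segments that follow the orbit of $x_k$ between the corresponding times.
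\end{itemize}

By hyperbolicity, such a segment is determined by its stable coordinate at the beginning and its unstable coordinate at the end. The implicit function theorem in the supremum norm gives bounds on all derivatives, independent of its length. So the $G_{j,k}$ are $n$-dimensional graphs which subconverge in $C^\infty$. The limit is contained in, hence locally equal to,
\[
W^s_{\rm loc}(f^Tz_j)\times W^u_{\rm loc}(f^{-T}z_{j+1}).
\]
The local manifolds in the first two conditions converge in the same way.

Thus $(y_1,\dots,y_q)$ solves $nq$ equations in $nq$ unknowns, which converge in $C^\infty$ to the uncoupled system $y_j\in W^u(z_j)\cap W^s(z_j)$. By Step 1 this system has finite multiplicity at $(z_1,\dots,z_q)$. Hence the cardinality of $E_k$ is bounded, a contradiction.
\end{proof}

\subsection{Fitted layers}

A layer is \emph{fitted of index $i$} if it consists of disjoint handles $[-1,1]^i\times D^{n-i}$ attached to the preceding domain, with the following property. The points of the handles that are mapped into the handles form finitely many disjoint boxes $E\times D^{n-i}$, the \emph{branches}. On each branch $f(x,z)=(a(x),b(z))$, where $a$ expands $E$ onto $[-1,1]^i$ and $b$ is a contracting embedding. The invariant set of such a layer is hyperbolic of index $i$. For $f^{-1}$ the layer is fitted of index $n-i$.

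We use Smale's isotopy theorem \cite{Sm,SS} in the following form. Suppose that $M'\subset M''$ are mapped into their interiors, and that $M''$ is obtained from $M'$ by attaching handles. An isotopy of $f$, supported near $M''\setminus M'$ and leaving the other invariant sets unchanged, divides this layer into fitted layers whose indices are those of the handles. (One puts the images of the cores in general position with respect to the cocores, and pushes along a gradient-like flow.) Applied to a fine handle decomposition of $M$, this is a $C^0$-small change \cite{Sh}.

\section{Proof of Theorem \ref{B}}\label{s8}

Let $\cA$ and $\cR$ polarize the class. On $\cA$ we use the standard derived from pseudo-Anosov model \cite{Pl,BM}. Collapse the boundary curves to marked points, and take the pseudo-Anosov representative. Turn the marked points into sources by a deformation along the stable foliation, and remove small discs around them.

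We obtain a map of $\cA$ into its interior whose maximal invariant set is an expansive attractor. The map is smooth except at the unmarked singularities, which have at least three prongs and lie in the attractor. Two points whose forward orbits stay sufficiently close lie on a short piece of a stable leaf. On $\cR$ use the same model for the inverse class. Extend these maps to a homeomorphism in the given class, smooth on the rest of $M$.

Each component of $M\setminus(\cA\cup\cR)$ borders both $\cA$ and $\cR$. So $M\setminus\operatorname{int}\cR$ is obtained from $\cA$ by attaching only $1$-handles. After an isotopy, the invariant set between $\cA$ and $\cR$ is hyperbolic of index one.

The proof of Proposition \ref{generic} now applies, with the attractor and the repeller included in $\Lambda$. No orbit can enter and then leave a small neighborhood of either of them. So they enter that proof only through their expansiveness, and through the local stable, respectively unstable, leaves over a compact part of the wandering set, where the foliations are smooth. We obtain an $N$-expansive homeomorphism in the class. It has wandering points, so it is not expansive by \cite{Hi,Le}. \qed

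\begin{proof}[Proof of Corollary \ref{list}]
Item (1) follows from Theorems \ref{A} and \ref{B} and \cite{Hi,Le}.

A pseudo-Anosov component with boundary has Euler characteristic at most $-1$. Equality holds only for the one-holed torus, since the pair of pants, the two-holed projective plane and the one-holed Klein bottle have no pseudo-Anosov classes. A polarized class has at least two components. Hence $\chi(M)\le-2$, and equality forces $M$ to be the union of two one-holed tori.

Conversely, each surface listed in (3) contains two disjoint one-holed tori with connected complement. A class that is pseudo-Anosov on both and trivial elsewhere is polarized. This proves (3).

For (2), only the expansive cases remain. The torus has Anosov maps, and the nonorientable surface of genus four has pseudo-Anosov maps \cite{LS}. The nonorientable surface of genus three has none, because it contains a unique isotopy class of simple closed curves with orientable complement.
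\end{proof}

\section{Proof of Theorem \ref{C}}\label{s9}

By Proposition \ref{generic}, it suffices to approximate a given diffeomorphism by one for which $\Lambda$ is hyperbolic of constant index $u$. We start from fitted layers and change their indices by inserting solenoids.

\subsection{Solenoids in codimension two}

Let $V$ be a tubular neighborhood of a torus $T^p$. A \emph{solenoid map} is an embedding of $V$ in its interior that maps fibers into fibers, contracts them, and induces multiplication by an integer $d\ge2$ on $T^p$. The next lemma is a form of a result of Ding, Liu, Wang and Yao \cite{DLWY}. We include a proof because we need the torus to lie in a hyperplane.

\begin{Lem}\label{solenoid}
Let $p\ge1$ and $k\ge p+2$. There are a torus $T^p\subset\R^{k-1}\times\{0\}$ with a tubular neighborhood $V=V_0\times[-1,1]$, and a diffeomorphism $\varphi$ of $\R^k$, isotopic to the identity with compact support, that restricts to a solenoid map of $V$ with $d=2$.
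\end{Lem}
\begin{proof}
Extra coordinates can be contracted, so let $k=p+2$. For $p=1$ this is Smale's solenoid: the $(2,1)$-cable of an unknot is unknotted. The support can be taken in any neighborhood of the disc bounded by the circle, provided that $V$ is thin.

In general use coordinates $(z_0,\dots,z_p,w)$, and put $r_0=z_0$. Let $(\theta_q,r_q)$ be the angle and the signed distance relative to a small circle about the origin of the plane $(r_{q-1},z_q)$. Take each circle much smaller than the preceding one. Then $T^p=\{r_p=w=0\}$.

Fix $q$. In the coordinates $(\theta_1,\dots,\theta_q,r_q,z_{q+1},\dots,z_p,w)$ the torus is $T^q\times T'$, where $T'$ is a hypersurface of the space $(r_q,z_{q+1},\dots,z_p)$. Make a quarter turn of the plane $(r_q,w)$ on a ball containing $T'$, and cut it off within this chart. The torus becomes the product of $T^{q-1}$, the $q$-th circle, and a copy of $T'$ in the space $(w,z_{q+1},\dots,z_p)$.

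Let $\nu$ be the normal coordinate of this copy. Apply the case $p=1$ in the coordinates $(r_{q-1},z_q,\nu)$, with parameter in $T^{q-1}\times T'$, and undo the turn. This doubles $\theta_q$, preserves the other angles and contracts the fibers. Compose these maps for $q=1,\dots,p$, and rescale $w$.
\end{proof}

In a fitted layer with fiber $D^k$, $k\ge2$, we may replace the embeddings $b$ by any others with the same orientations, provided that branches entering the same handle have disjoint images. By the disc theorem this is done by composing with an isotopy of the fiber. We cut off this isotopy, and similar ones below, in a thin collar of the attaching region inside the preceding domain $M'$. We take the collar disjoint from $f(M')$, so the other layers are not affected.

\begin{Lem}\label{raise}
A fitted layer of index $i<u\le n-2$ can be replaced by a layer whose invariant set is hyperbolic of index $u$, together with fitted layers of indices between $i+2$ and $u+1$.
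\end{Lem}
\begin{proof}
Apply Lemma \ref{solenoid} with $p=u-i$ and $k=n-i$, in fibers containing the support of $\varphi$. Replace each $b$ by the composition of three maps: first $\varphi$, then a compression of the fiber into its interior that is the identity on $V$, and then $w\mapsto\pm\delta w+c$. For small $\delta$ and distinct constants $c\in(-1,1)$ the images are disjoint.

The union of $M'$ with the sets $[-1,1]^i\times V$ is now mapped into its interior. Its invariant set outside $M'$ is hyperbolic of index $i+p=u$.

Filling in the last circle of $T^p$ attaches a thickened $T^{p-1}\times D^2$ to $V$ and gives a tubular neighborhood of $T^{p-1}$. Continuing in this way, we obtain $D^k$ from $V$ by attaching handles of indices between $2$ and $p+1$. So the rest of the layer consists of handles of indices between $i+2$ and $u+1$, and we fit it.
\end{proof}

\subsection{Changing the index by one}

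Lemma \ref{raise} leaves layers of index $u+1$, so it cannot finish the construction by itself. When there is an expanding direction, we avoid all new layers by using three solenoids whose degrees cancel.

Use coordinates $(x,y,w)\in\R\times\R^2\times\R$. Let $V=V_0\times[-1,1]\subset\R^3$, where $V_0$ is a round annulus about $y=0$. Let $B\subset\R^3$ be a ball containing $V$. Call a diffeomorphism of $\R^4$ \emph{admissible} if it is isotopic to the identity, with compact support, through maps sending each half-space $\pm x\ge1$ into itself.

\begin{Lem}\label{cancel}
There is an admissible $\psi$ with the following properties.
\begin{enumerate}
\item $\psi(\R\times B)\cap\{|x|<1\}\subset(-1,1)\times V$.
\item The points of $\R\times V$ mapped into $\{|x|<1\}$ form three boxes $E_j\times V$. On each of them $\psi$ is the product of an expanding affine map and a solenoid map.
\end{enumerate}
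\end{Lem}
\begin{proof}
Take three intervals $E_1<E_2<E_3$ with disjoint closures in $(-1,1)$. Let $\varphi_x$ be a smooth family of compactly supported diffeomorphisms of $\R^3$, equal to the identity for $|x|\ge1$, and to $\varphi$, $\varphi^2$, $\varphi$ on these intervals.

Follow the map $(x,z)\mapsto(x,\varphi_xz)$ by a three-fold horseshoe in the plane $(x,w)$, cut off for large $|y|$. We take the horseshoe on a rectangle whose height contains the supports of the $\varphi_x$. Its branches lie over the $E_j$, preserve, reverse and preserve the direction of $x$, and have images in $|w|<1$. The composition $\psi_0$ is admissible and satisfies (2).

Let $\alpha$ be the line $x=0$, $y=0$, closed up to a circle by an arc in $\{x=0\}$ outside the support. The set $\psi_0(\R\times V)$ misses $\alpha$. If $O$ is the core circle of $V$, the linking number of $\alpha$ with the cylinder $\psi_0(\R\times O)$ is, up to sign,
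\[
2-4+2=0 .
\]
So $\beta=\psi_0^{-1}(\alpha)$ has linking number zero with $\R\times O$. It lies in $Y=(-1,1)\times(\R^3\setminus V)$, whose fundamental group is $\Z$ and is detected by this linking number. Hence $\beta$ is homotopic in $Y$ to a circle disjoint from $\R\times B$.

In dimension four, homotopic embedded circles are isotopic. Precomposing $\psi_0$ with a diffeomorphism isotopic to the identity with compact support in $Y$, we obtain $\psi_1$ such that $\psi_1(\R\times B)$ misses $\alpha$. On $\R\times V$ we still have $\psi_1=\psi_0$.

By compactness, $\psi_1(\R\times B)$ misses $\{|x|\le\eta,\ |y|\le\eta\}$ for some $\eta>0$. Compose with a map stretching $[-\eta,\eta]$ affinely over $[-1,1]$ in the $x$ direction. Then, for $|x|\le1$, push the remaining points radially into $V_0$ and vertically into $[-1,1]$, without moving the images of the three solenoid maps. Both maps can be cut off to be admissible. The result satisfies (1), and it satisfies (2) with smaller intervals $E_j$.
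\end{proof}

\begin{Lem}\label{one}
If $2\le u\le n-2$, a fitted layer of index $u-1$ can be replaced by a single layer whose invariant set is hyperbolic of index $u$.
\end{Lem}
\begin{proof}
The fibers have dimension at least three. Write their points as $(y,w,v)$, in coordinates large enough to contain the support of $\psi$. Replace each $b$ by an embedding with image in $B\times\{|v|\text{ small}\}$, equal to
\[
(y,w,v)\mapsto(y,\pm\delta w+c,\delta v)
\]
for $(y,w)\in V$ and $v$ small. As before, we place the images in disjoint slabs.

In each handle, compose with $\psi$ acting on $(x_1,y,w)$, where $x_1$ is the first expanding coordinate. This exists because $u-1\ge1$. Use the admissible isotopy to cut it off for larger $|v|$, and for the other expanding coordinates beyond $[-1,1]$. We rescale outside the handle so that the support enters only the thin collar in $M'$. Admissibility ensures that points mapped into $M'$ remain there.

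By Lemma \ref{cancel}(1), on the new invariant set $(y,w)\in V$ and $v$ is small. By (2), the map there is a skew product that expands the $u-1$ coordinates $x$ and the angle of $V$, and contracts the remaining fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
After a $C^0$-small isotopy, the given diffeomorphism has a filtration by fitted layers with small handles.

To a fitted layer of index $i\le u-2$ apply Lemma \ref{raise}. The new fitted layers have indices in $[i+2,u+1]$, all strictly closer to $u$ than $i$. To a layer of index $i\ge u+2$ apply the same lemma for the inverse map, with target index $n-u\in[2,n-2]$. After at most $n$ rounds, every fitted layer has index $u-1$, $u$ or $u+1$. Lemma \ref{one}, for the map and for its inverse, removes the indices $u\pm1$.

In each round we compose with diffeomorphisms isotopic to the identity and supported in small neighborhoods of the original handles. For each original layer these neighborhoods are disjoint. So the total change is as small as we wish in the $C^0$ topology.

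Now $\Lambda$ is hyperbolic of index $u$, and it contains the chain recurrent set. Thus the diffeomorphism is Axiom A without cycles. Proposition \ref{generic} makes it $N$-expansive by an arbitrarily small perturbation, which preserves these properties.
\end{proof}

\end{document}
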